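\documentclass[11pt,reqno]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\eps}{\epsilon}
\newcommand{\ugamma}{\underline{\gamma}}
\newcommand{\inv}{\mathrm{inv}}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\HF}{HF}
\DeclareMathOperator{\CF}{CF}
\DeclareMathOperator{\Hm}{H}
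\DeclareMathOperator{\spc}{c}
\DeclareMathOperator{\err}{err}

\begin{document}

\title[The generic spectral norm bound via commutators]{On the generic
  lower bound for the spectral norm: a proof via commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53D40, 37J11, 37J46}
\keywords{Spectral norm, Hyperbolic periodic points, Hamiltonian
  diffeomorphisms, Floer homology}

\begin{abstract}
  We give a short proof of the theorem of \c{C}ineli, Ginzburg and
  G\"urel that the spectral norms of the iterates of a
  $C^\infty$-generic Hamiltonian diffeomorphism stay away from zero,
  locally uniformly in the map. A commutator argument shows that one
  hyperbolic periodic point suffices. This removes the strong closing
  lemma from the proof and makes the generic set $C^1$-open on every
  closed symplectic manifold.
\end{abstract}

\maketitle

\tableofcontents

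\section{Introduction}
\label{sec:intro}

We show that a single hyperbolic periodic point keeps all iterates of
a Hamiltonian diffeomorphism $\varphi$ of a closed symplectic manifold
$M$ at a definite distance from the identity in the spectral norm
$\gamma$, and that this bound survives $C^1$-small perturbations. Such
a point can always be created by a $C^\infty$-small perturbation. We
thus obtain a short proof of the main theorem of \cite{CGG}, which
states that
\[
  \ugamma(\varphi):=\liminf_{k\to\infty}\gamma\big(\varphi^k\big)
\]
is locally uniformly positive on a $C^\infty$-open and dense set.

The problem of separating the iterates from the identity originates in
\cite{Po}. Maps with $\ugamma(\varphi)=0$ are called $\gamma$-rigid,
or $\gamma$-approximate identities. They include the elements of
Hamiltonian torus actions and the pseudo-rotations of projective
spaces, \cite{GG:PR}, and they are expected to be rare. Recently,
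Alizadeh and Shelukhin proved that on a surface of positive genus the
identity is the only such map, and they also treated some classes of
autonomous flows in higher dimensions, \cite{AS}.

Let us recall how the generic theorem is proved in \cite{CGG}. Set
$q=\dim\Hm_*(M;\Q)$. The crossing energy theorem of
\cite{GG:hyp,GG:PR} and the barcode estimates of \cite{CGG:Entropy,KS}
imply that $\ugamma(\varphi)>0$ when $\varphi$ has more than $q$
hyperbolic periodic points; see also \cite{CGG:Growth} and the survey
\cite{CGGM}. The difficulty is that a generic map is not known to have
that many periodic points; cf.\ \cite{BSWX,Su}. The proof therefore
splits in two. Where there are more than $q$ periodic points, a
refinement of the Birkhoff--Lewis--Moser theorem supplies hyperbolic
ones. On a hypothetical open set of maps with at most $q$ periodic
points, a separate argument based on the strong closing lemma of
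\cite{CS} takes over.

Our observation is that the extra orbits need not be orbits of
$\varphi$. For any Hamiltonian diffeomorphism $h$, we have
\[
  \gamma\big(h^{-1}\varphi^{-k}h\varphi^k\big)
  \leq 2\gamma\big(\varphi^k\big),
\]
so it is enough to find them for this commutator. Take $q+1$ points on
the stable manifold of a hyperbolic fixed point, the fixed point being
one of them, and let $h$ be a quarter turn near each of these
points. The commutator carries each point in toward the fixed point,
turns, carries it back out, and turns again. The turns exchange the
stable and unstable directions, so each round trip is hyperbolic
uniformly in $k$. This gives $q+1$ orbits of the required kind, and no
dichotomy arises.

The plan of bounding $\gamma$ from below by means of hyperbolic orbits
and the Kislev--Shelukhin inequality is due to
\cite{CGG:Growth,CGG}, and the use of commutators to estimate a
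conjugation-invariant norm goes back to \cite{EP}. What we add is the
construction just described and a length--area proof of the energy
bound, which replaces the crossing energy theorem and uses no
compactness theorem or elliptic estimate. The proof does not need
barcodes or the Birkhoff--Lewis--Moser theorem either. Its
non-elementary inputs are the standard facts listed in Section
\ref{sec:prelim} and the stable manifold theorem.

\section{Preliminaries and notation}
\label{sec:prelim}

Throughout, $(M^{2n},\omega)$ is a closed connected symplectic
manifold, $n\geq 1$, and $q=\dim\Hm_*(M;\Q)$. All maps are smooth. A
periodic point is \emph{hyperbolic} if its linearized return map has
no eigenvalue on the unit circle.

The group $\Ham(M,\omega)$ carries the $C^l$-topologies induced from
the diffeomorphism group. A Hamiltonian diffeomorphism which is
$C^1$-close to the identity is the end point of a Hamiltonian isotopy
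which stays $C^1$-close to the identity. This follows from the
Weinstein neighborhood theorem and the discreteness of the flux group;
see \cite{On} and \cite[Chap.\ 10]{MS}.

We allow Hamiltonians $K\colon \R/m\Z\times M\to\R$ of any period
$m\in\N$. Rescaling time reduces this to period one and changes
neither actions nor energies. Let $\spc(K)$ be the spectral invariant
of the fundamental class over $\Q$, and let $K^{\inv}$ generate the
inverse isotopy. Set
\[
  \gamma(K)=\spc(K)+\spc\big(K^{\inv}\big)
  \quad\text{and}\quad
  \gamma(\varphi)=\inf\{\gamma(K)\mid K \text{ generates }\varphi\}.
\]
The number $\gamma(K)$ depends only on the element of the universal
covering of $\Ham(M,\omega)$ defined by $K$. On both groups, $\gamma$
is subadditive, invariant under inversion and conjugation, and bounded
from above by the Hofer norm; see \cite{Oh}.

Fix an $\omega$-compatible almost complex structure $J$ and denote by
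$d$ the distance in the associated metric. Assume that $K$ is
non-degenerate. A \emph{Floer cylinder} is a solution
$u\colon\R\times\R/m\Z\to M$ of
\[
  \partial_su+J\big(\partial_tu-X_K(u)\big)=0
  \quad\text{with}\quad
  E(u):=\iint|\partial_su|^2\,ds\,dt<\infty.
\]
As $s\to\pm\infty$, the loops $u(s,\cdot)$ converge to $m$-periodic
orbits of $K$, and $\partial_su\to 0$ uniformly in $t$.

Let $\Lambda$ be the universal Novikov field over $\Q$, with variable
$T$ and valuation $\nu$; thus $\nu(T^a)=a$. As in \cite{CGG}, the
Floer complex $(\CF(K),\partial)$ is defined for general $M$ by
virtual techniques, \cite{Pa}. It has a basis over $\Lambda$ formed by
the contractible $m$-periodic orbits of $K$. We scale the basis
elements to have zero action, so that
$\CA\big(\sum\lambda_xx\big)=\max_x\big(-\nu(\lambda_x)\big)$. We need
three facts about this complex, all of which are also used in
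\cite{CGG}.

\begin{itemize}
\item[(F1)] The homology of $\CF(K)$ has dimension $q$ over $\Lambda$.
\item[(F2)] A term $T^E y$ can occur in $\partial x$ only if $y\neq x$
  and a chain of Floer cylinders of total energy at most $E$ leads
  from $x$ to $y$.
\item[(F3)] If $\beta>\gamma(K)$, then every boundary $\zeta$ has a
  primitive $\xi$ with $\CA(\xi)\leq\CA(\zeta)+\beta$.
\end{itemize}

In (F2), we have $y\neq x$ because $\partial$ changes the parity of
the Conley--Zehnder index, and ``at most'' allows for sphere bubbles.

Fact (F3) is the inequality of Kislev and Shelukhin, \cite[Thm.\
A]{KS}. It is stated there under a monotonicity assumption, but it is
a formal consequence of the pair-of-pants product on the filtered
homology $\HF^a$, which is available for all $M$; see, e.g.,
\cite{FOOO,BX}. We recall the argument. Choose $\alpha\in\HF^a(K)$ and
$\alpha'\in\HF^{a'}(K^{\inv})$ representing $[M]$, with
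$a+a'<\beta$. The filtered homology of the zero Hamiltonian injects
into its total homology. Hence $\alpha*\alpha'$ is the unit, and
$\alpha'*[\zeta]=0$ whenever $[\zeta]\in\HF^t(K)$ is the class of a
boundary. The image of $[\zeta]$ in $\HF^{t+a+a'}(K)$ is therefore
$(\alpha*\alpha')*[\zeta]=\alpha*(\alpha'*[\zeta])=0$.

\section{Main results}
\label{sec:results}

The lower bound comes from the following criterion.

\begin{Theorem}
  \label{thm:one}
  Assume that $\varphi\in\Ham(M,\omega)$ has a hyperbolic periodic
  point. Then there exist $\delta>0$ and a $C^1$-neighborhood $\CU$ of
  $\varphi$ in $\Ham(M,\omega)$ such that
  \[
    \gamma\big(\psi^k\big)>\delta
    \quad\text{for all $\psi\in\CU$ and all $k\geq 1$.}
  \]
\end{Theorem}

The corresponding result \cite[Thm.\ 3.1]{CGG} requires more than $q$
hyperbolic points and gives a $C^\infty$-neighborhood. When $n$ is odd
and $M$ has no homology of odd degree, one point was known to suffice
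for parity reasons, \cite[Rmk.\ 4.2]{CGG}. We have not found the
general statement in the literature.

Denote by $\CV\subset\Ham(M,\omega)$ the set of maps with a hyperbolic
periodic point.

\begin{Proposition}
  \label{prop:dense}
  The set $\CV$ is $C^1$-open and $C^\infty$-dense.
\end{Proposition}

This proposition is not new. It follows from the existence of a fixed
point and the refinement of the Birkhoff--Lewis--Moser theorem used in
\cite{CGG}; see \cite{Mo} and \cite[Prop.\ 8.2]{Ar}. Since only one
orbit is needed, we can give a direct proof in Section
\ref{sec:pf-dense}.

Theorem \ref{thm:one} and Proposition \ref{prop:dense} together give
the main result.

\begin{Theorem}
  \label{thm:generic}
  For every closed symplectic manifold $M$, the function $\ugamma$ is
  locally uniformly bounded away from zero on the $C^1$-open and
  $C^\infty$-dense set $\CV$. That is, every $\varphi\in\CV$ has a
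  $C^1$-neighborhood on which $\ugamma>\delta$ for some $\delta>0$.
\end{Theorem}

A $C^1$-open set is $C^\infty$-open, so this contains \cite[Thm.\
3.3]{CGG}. In that paper, $C^1$-openness is obtained under additional
assumptions on $M$; see \cite[Cor.\ 4.8]{CGG}.

\begin{Remark}
  Both theorems hold with the Hofer norm in place of $\gamma$, because
  the Hofer norm dominates $\gamma$. They also hold over any
  coefficient field for which the facts of Section \ref{sec:prelim}
  are available.
\end{Remark}

\section{Proofs}
\label{sec:proofs}

In Section \ref{sec:isolated} we prove two lemmas on periodic orbits
which cannot be reached with little energy. We apply them to a
commutator in Section \ref{sec:pf-one}. Section \ref{sec:pf-dense} is
independent of both.

\subsection{Isolated orbits}
\label{sec:isolated}

Let $K$ be a non-degenerate Hamiltonian of period $m$. We call an
$m$-periodic orbit $x$ \emph{$\eps$-isolated} if every Floer cylinder
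joining $x$ to a different orbit, in either direction, has energy at
least $\eps$. The first lemma is the part of \cite[Prop.\
3.8]{CGG:Entropy} that we need, combined with (F3).

\begin{Lemma}
  \label{lemma:count}
  If $K$ has $q+1$ contractible $\eps$-isolated orbits, then
  $\gamma(K)\geq\eps$.
\end{Lemma}

\begin{proof}
  Denote the orbits by $x_0,\dots,x_q$. By (F2), all entries in the
  row and in the column of $x_i$ in the matrix of $\partial$ have
  valuation at least $\eps$. Suppose that $\gamma(K)<\beta<\eps$. Since
  $\CA(\partial x_i)\leq-\eps$, (F3) gives a chain $\xi_i$ with
  $\partial\xi_i=\partial x_i$ and $\CA(\xi_i)<0$. By (F1), some
  non-trivial combination
  \[
    \zeta=\sum_{i=0}^q\lambda_i(x_i-\xi_i)
  \]
  of these $q+1$ cycles is a boundary. After scaling and renumbering,
  $\nu(\lambda_0)=0$ and $\nu(\lambda_i)\geq0$ for all $i$. Then
  $\CA(\zeta)=0$, and the coefficient of $x_0$ in $\zeta$ has
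  valuation zero. On the other hand, $\zeta=\partial\xi$ with
  $\CA(\xi)\leq\beta$ by (F3). So the same coefficient has valuation
  at least $\eps-\beta>0$, a contradiction.
\end{proof}

Let $f_j$, $j\in\Z/m\Z$, be the flow of $K$ from time $j$ to time
$j+1$. For sequences $z=(z_j)$ and $z'=(z'_j)$ in $M$ indexed by
$\Z/m\Z$, set
\[
  d(z,z')=\max_jd(z_j,z'_j)
  \quad\text{and}\quad
  \err(z)=\max_jd\big(z_{j+1},f_j(z_j)\big).
\]
We identify the $m$-periodic orbits of $K$ with the sequences
satisfying $\err(z)=0$.

The second lemma is a crossing energy bound in the sense of
\cite{GG:hyp}; its point is that $\eps$ does not depend on $m$. Viewing
the slices of a Floer cylinder as pseudo-orbits is an idea from
\cite[Sect.\ 6]{CGG:Entropy}, and estimates of a similar length--area
type appear in \cite{Us,He}.

\begin{Lemma}
  \label{lemma:energy}
  Let $L\geq1$ and $r>0$. Assume that the flow of $K$ between any two
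  times in an interval $[j,j+1]$, in either order, is
  $L$-Lipschitz. Let $x$ be an $m$-periodic orbit such that
  \begin{equation}
    \label{eq:shadow}
    d(z,x)\leq r\quad\Longrightarrow\quad d(z,x)\leq 6\err(z)
  \end{equation}
  for all sequences $z$. Then $x$ is $\eps$-isolated with
  $\eps=r^2/(36L^3)$.
\end{Lemma}

\begin{proof}
  Let $u$ join $x$ to an orbit $y\neq x$. By \eqref{eq:shadow},
  $d(y,x)>r$. Set $z_j(s)=u(s,j)$ and
  $e(s)=\|\partial_su(s,\cdot)\|_{L^2}$, so that $E(u)=\int e^2\,ds$.

  For $t\in[j,j+1]$, let $v_j(s,t)$ be the point $u(s,t)$ carried by
  the flow from time $t$ back to time $j$. Since
  $|\partial_tu-X_K|=|\partial_su|$, both $|\partial_sv_j|$ and
  $|\partial_tv_j|$ are at most $L|\partial_su|$. Hence the path
  $v_j(s,\cdot)$, which runs from $z_j(s)$ to $f_j^{-1}(z_{j+1}(s))$,
  has length at most $Le(s)$. It follows that $\err(z(s))\leq L^2e(s)$.

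  Put $\eta=r/(12L^2)$. If $e(s)\leq\eta$, then \eqref{eq:shadow}
  shows that either $d(z(s),x)\leq r/2$ or $d(z(s),x)\geq r$. Call
  such a value of $s$ \emph{near} or \emph{far} accordingly. The near
  values and the far values form disjoint closed subsets of $\R$, and
  each of these sets contains one end of $\R$. So there is an interval
  $I$ with a near end point $s_0$ and a far end point $s_1$ such that
  $e>\eta$ in the interior of $I$.

  Choose $j$ with $d\big(z_j(s_0),z_j(s_1)\big)\geq r/2$. For each
  $t\in[j,j+1]$, join these two points by following $v_j$ along three
  sides of a rectangle, with corners $(s_0,j)$, $(s_0,t)$, $(s_1,t)$
  and $(s_1,j)$. This gives
  \[
    \frac r2\leq 2L\eta+L\int_I|\partial_su(s,t)|\,ds.
  \]
  Note that $2L\eta\leq r/6$, and average over $t\in[j,j+1]$:
  \[
    \frac r3\leq L\int_Ie\,ds\leq\frac L\eta\int_Ie^2\,ds
    \leq\frac L\eta E(u).\qedhere
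  \]
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}
\label{sec:pf-one}

For every $N\in\N$ we have
$\gamma\big(\psi^{Nk}\big)\leq N\gamma\big(\psi^k\big)$, and the map
$\psi\mapsto\psi^N$ is $C^1$-continuous. We may therefore replace
$\varphi$ by an iterate, and it suffices to prove the bound for all
$k$ beyond some $k_0$ independent of $\psi$.

\smallskip\noindent\emph{Step 1: The map $h$.}
We can assume that the hyperbolic point is fixed. Its unstable and
stable subspaces are complementary Lagrangians. Thus it is the center
$0$ of a Darboux ball $W\subset\R^{2n}$ in which these subspaces are
$E^u=\R^n\times0$ and $E^s=0\times\R^n$. Passing to an iterate, we can
ensure that $A=D\varphi(0)$ satisfies
\[
  \big\|A|_{E^s}\big\|\leq 1/2
  \quad\text{and}\quad
  \big\|A^{-1}|_{E^u}\big\|\leq 1/2.
\]
Take $J$ standard on $W$, and shrink $W$ so that $d$ is the Euclidean
distance there. Let $U$ be a smaller concentric open ball with
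$\varphi^{\pm1}(\bar U)\subset W$ and
$\|D\varphi^{\pm1}-A^{\pm1}\|<1/6$ on $\bar U$.

By the stable manifold theorem, there are distinct points
$b_0=0,b_1,\dots,b_q$ whose forward orbits lie in $U$ and converge to
$0$. Let $R(z^u,z^s)=(-z^s,z^u)$ be the quarter turn. It is a
symplectic isometry exchanging $E^u$ and $E^s$. Cutting off a multiple
of $|z-b_i|^2$ near each $b_i$, we get a Hamiltonian supported in $U$
whose time-one map $h$ satisfies
\[
  h(z)=b_i+R(z-b_i)\quad\text{near } b_i,\qquad i=0,\dots,q.
\]

\smallskip\noindent\emph{Step 2: The commutator.}
Let $\psi$ be $C^1$-close to $\varphi$ and let $k\geq2$. For
$j\in\Z/2k\Z$, define maps $f_j$ and their linear models $A_j$ by the
table
\[
  \begin{array}{c|cccc}
    j & 0,\dots,k-2 & k-1 & k,\dots,2k-2 & 2k-1\\ \hline
    f_j & \psi & h\psi & \psi^{-1} & gh^{-1}\psi^{-1}\rule{0pt}{2.6ex}\\
    A_j & A & RA & A^{-1} & R^{-1}A^{-1}
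  \end{array}
\]
Here $g$ is generated by a Hamiltonian $G$ which serves only to make
the composition
\[
  f_{2k-1}\cdots f_0=g\,h^{-1}\psi^{-k}h\psi^k
\]
non-degenerate. For given $\psi$ and $k$, we can take $G$ arbitrarily
$C^\infty$-small.

Join the identity to $\psi$ by a fixed Hamiltonian isotopy to
$\varphi$ followed by a $C^1$-small Hamiltonian isotopy. For
$\psi^{-1}$ and $h^{-1}$, run the isotopies for $\psi$ and $h$
backwards. Concatenating, we obtain a Hamiltonian $K$ of period $2k$
whose flow from time $j$ to time $j+1$ is $f_j$. It satisfies the
Lipschitz condition of Lemma \ref{lemma:energy} with a constant $L$
independent of $\psi$, $k$ and $G$.

In the universal covering, $K$ defines the element
$\tilde g\,\tilde h^{-1}\tilde\chi^{-1}\tilde h\tilde\chi$, where
$\tilde\chi$ is a lift of $\psi^k$. This element is the same for all
lifts $\tilde\chi$, because they differ by central elements. Hence
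\begin{equation}
  \label{eq:comm}
  \gamma(K)\leq 2\gamma\big(\psi^k\big)+\gamma(G).
\end{equation}

\smallskip\noindent\emph{Step 3: The round trips.}
For each $i$, consider the sequence $p$ defined by
\[
  p_j=p_{2k-j}=\varphi^j(b_i),\qquad 0\leq j\leq k.
\]
Fix $r>0$, independent of $\psi$ and $k$, so small that the $b_i$ are
more than $2r$ apart, the closed $2r$-balls about all points of their
forward orbits lie in $U$, and $h$ and $h^{-1}$ are affine on
neighborhoods of $\varphi\big(\bar B_{3r}(0)\big)$ and of the sets
$\varphi^{-1}\big(\bar B_{2r}(\varphi(b_i))\big)$. Recall that
$\varphi^k(b_i)\to0$ and that $h$ fixes $0$ and $b_i$. Therefore, there
exist $k_0$ and a $C^1$-neighborhood $\CU$ of $\varphi$ such that for
$k\geq k_0$, $\psi\in\CU$ and small $G$, each $f_j$ maps
$\bar B_{2r}(p_j)$ into $W$, and
\begin{equation}
  \label{eq:approx}
  \err(p)\leq r/6,\qquad
  \|Df_j-A_j\|\leq 1/6\ \text{ on } \bar B_{2r}(p_j).
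\end{equation}

We claim that there is an orbit $x$ of $K$ which lies within $r$ of
$p$ and satisfies \eqref{eq:shadow}. This is the usual shadowing
argument. Give the space of $2k$-periodic sequences in $\R^{2n}$ the
norm $\|w\|=\max_j|w_j|$, and set
\[
  (Sw)_j=w_{j+1}-A_jw_j.
\]
Put $(E_j^+,E_j^-)=(E^u,E^s)$ for $0\leq j<k$ and
$(E_j^+,E_j^-)=(E^s,E^u)$ for $k\leq j<2k$. Thanks to the quarter
turns, every $A_j$ maps $E_j^\pm$ to $E_{j+1}^\pm$. It multiplies
lengths by at least $2$ on $E_j^+$ and by at most $1/2$ on $E_j^-$.
Let $\mu\geq\|w\|/\sqrt2$ be the largest length of a component
$w_j^\pm\in E_j^\pm$ of $w$. If $\mu=|w_j^+|$, then
$|(Sw)_j|\geq2\mu-\mu$. If $\mu=|w_{j+1}^-|$, then
$|(Sw)_j|\geq\mu-\mu/2$. In both cases $\|Sw\|\geq\|w\|/3$, so $S$ is
invertible and $\|S^{-1}\|\leq3$.

Now set $F(z)_j=z_{j+1}-f_j(z_j)$ on the ball $\|z-p\|\leq2r$, so that
$\|F(z)\|=\err(z)$. By \eqref{eq:approx}, $F-S$ is
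$1/6$-Lipschitz. The map $z\mapsto z-S^{-1}F(z)$ is then
$1/2$-Lipschitz and moves $p$ by at most $r/2$. Hence it has a fixed
point $x$ with $\|x-p\|\leq r$, and $F(x)=0$. Moreover, if
$\|z-x\|\leq r$, then
\[
  \err(z)=\|F(z)-F(x)\|\geq\Big(\frac13-\frac16\Big)\|z-x\|,
\]
which is \eqref{eq:shadow}. This proves the claim.

\smallskip\noindent\emph{Step 4: Conclusion.}
The $q+1$ orbits just found are distinct, because they start within
$r$ of the points $b_i$. They are also contractible. Indeed, the
trajectories of the isotopy for $\psi$ which start in $U$ all end in
$W$, and they define one and the same element $\sigma$ of the
fundamental group of $M$ based at the ball $W$. Those of the reversed
isotopy define $\sigma^{-1}$, and the parts of our orbits contributed
by $h^{\pm1}$ and $g$ stay in $W$. So each orbit represents
$\sigma^k\sigma^{-k}=1$.

Lemmas \ref{lemma:energy} and \ref{lemma:count} now give
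$\gamma(K)\geq r^2/(36L^3)$. Letting $G\to0$ in \eqref{eq:comm}, we
obtain
\[
  \gamma\big(\psi^k\big)\geq\frac{r^2}{72L^3}
  \quad\text{for all $\psi\in\CU$ and $k\geq k_0$.}
\]
This proves the theorem.\qed

\subsection{Proof of Proposition \ref{prop:dense}}
\label{sec:pf-dense}

Openness follows from the implicit function theorem. For density, fix
$\varphi$ and $l\geq1$. We will move $\varphi$ into $\CV$ by finitely
many arbitrarily $C^l$-small perturbations, keeping the notation
$\varphi$ after each of them. We use two local constructions in a
Darboux chart.

\begin{itemize}
\item[(a)] Given a ball centered at $0$, a linear symplectic map
  sufficiently close to the identity agrees on the ball of half the
  radius with a $C^l$-small Hamiltonian diffeomorphism supported in
  the ball. To see this, cut off its quadratic Hamiltonian.
\item[(b)] A symplectic germ $z+O(|z|^{l+1})$ agrees near $0$ with an
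  arbitrarily $C^l$-small Hamiltonian diffeomorphism. Indeed, its
  generating function is $O(|z|^{l+2})$, and cutting it off at scale
  $\rho$ leaves a function of $C^{l+1}$-norm $O(\rho)$.
\end{itemize}

We can assume that $\varphi$ is non-degenerate. By (F1) it then has a
fixed point, which we take as the origin. By (a), we can arrange that
$A=D\varphi(0)$ has simple eigenvalues, and that those on the unit
circle are $e^{\pm i\theta_1},\dots,e^{\pm i\theta_a}$ with
$\theta_1,\dots,\theta_a,2\pi$ linearly independent over $\Q$. If
$a=0$, we are done. Otherwise, write
\[
  z=(w,z^u,z^s)\in\C^a\oplus E^u\oplus E^s,
\]
where $E^u$ and $E^s$ are the unstable and stable subspaces of $A$,
and $A$ rotates the symplectic coordinate $w_j$ through the angle
$\theta_j$.

Next, we pass to the Birkhoff normal form. After a symplectic change
of coordinates tangent to the identity, we have
\[
  \varphi=A\varphi_P+O\big(|z|^{l+1}\big),
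\]
where $\varphi_P$ is the time-one map of a polynomial $P=O(|z|^3)$ with
$P\circ A=P$. (The proof is by induction on the degree. Conjugation by
$\varphi_V$, with $V$ homogeneous, changes the terms of $P$ of that
degree by $V-V\circ A$ and leaves the lower ones alone. Since $A$ is
diagonalizable, these differences form a complement to the invariant
polynomials.) By (b), we can assume that $\varphi=A\varphi_P$ near $0$.

In complex coordinates diagonalizing $A$, every monomial of $P$ is
$A$-invariant. By the independence of the angles, the monomials
involving only $w$ and $\bar w$ are functions of the $|w_j|^2$. By
comparing absolute values of eigenvalues, we see that no monomial has
degree one in $(z^u,z^s)$, and that those of degree two are bilinear in
$z^u$ and $z^s$. Consequently, near $0$, the map $\varphi$ preserves
$\C^a$ and acts by a rotation on each torus
\[
  \T=\big\{w\in\C^a\mid |w_j|=\rho_j,\ j=1,\dots,a\big\},
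  \qquad\rho_j>0,
\]
and $D\varphi$ preserves $E^u$ along $\T$. Fix $\T$ so close to $0$
that $D\varphi|_{E^u}$, like $A|_{E^u}$, expands a suitable norm at all
points of $\T$.

Using (a), compose $\varphi$ with a small rotation of $\C^a$ so that
$\varphi|_\T$ has finite order $N$. Pick $y\in\T$; its minimal period
is $N$. The map $D\varphi^N(y)$ is the identity on $T_y\T$ and expands
$E^u$. Thus it preserves the Lagrangian subspace
\[
  Y=T_y\T\oplus E^u,
\]
and its eigenvalues on $Y$ have absolute value at least one.

Finally, apply (a) in a ball centered at $y$ which misses the rest of
its orbit. For the linear map, take multiplication by $e^\tau$ on $Y$
and by $e^{-\tau}$ on a complementary Lagrangian subspace, with
$\tau>0$ small, and precompose $\varphi$ with the resulting
diffeomorphism. The point $y$ is still $N$-periodic. Its linearized
return map preserves $Y$ and now has all eigenvalues on $Y$ outside the
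unit circle. The other $n$ eigenvalues are their reciprocals, because
$Y$ is Lagrangian. Hence $y$ is hyperbolic. This completes the proof
of the proposition and of Theorem \ref{thm:generic}.\qed

\begin{thebibliography}{CGGM26}

\bibitem[AS26]{AS} H. Alizadeh, E. Shelukhin, Invariant sets and
  spectral rigidity of Hamiltonian diffeomorphisms, arXiv:2610.12279.

\bibitem[Ar92]{Ar} M.-C. Arnaud, Type des points fixes des
  diff\'eomorphismes symplectiques de $\T^n\times\R^n$, \emph{M\'em.\
    Soc.\ Math.\ France}, \textbf{48} (1992).

\bibitem[BSWX26]{BSWX} S. Bai, E. Shelukhin, N. Wilkins, G. Xu,
  Quantum Steenrod powers and Hamiltonian maps, arXiv:2607.25960.

\bibitem[BX26]{BX} S. Bai, G. Xu, Integral Hamiltonian Floer theory:
  Foundations, arXiv:2606.15847.

\bibitem[CGG21]{CGG:Entropy} E. \c{C}ineli, V.L. Ginzburg,
  B.Z. G\"urel, Topological entropy of Hamiltonian diffeomorphisms: a
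  persistence homology and Floer theory perspective, arXiv:2111.03983.

\bibitem[CGG22]{CGG:Growth} E. \c{C}ineli, V.L. Ginzburg,
  B.Z. G\"urel, On the growth of the Floer barcode, arXiv:2207.03613.

\bibitem[CGG23]{CGG} E. \c{C}ineli, V.L. Ginzburg, B.Z. G\"urel, On
  the generic behavior of the spectral norm, arXiv:2310.00470.

\bibitem[CGGM26]{CGGM} E. \c{C}ineli, V.L. Ginzburg, B.Z. G\"urel,
  M. Mazzucchelli, Topics in symplectic dynamics: barcode entropy,
  arXiv:2605.25965.

\bibitem[CS24]{CS} E. \c{C}ineli, S. Seyfaddini, The strong closing
  lemma and Hamiltonian pseudo-rotations, \emph{J. Mod.\ Dyn.},
  \textbf{20} (2024).

\bibitem[EP93]{EP} Y. Eliashberg, L. Polterovich, Bi-invariant metrics
  on the group of Hamiltonian diffeomorphisms, \emph{Internat.\
    J. Math.}, \textbf{4} (1993), 727--738.

\bibitem[FOOO19]{FOOO} K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, Spectral
  invariants with bulk, quasi-morphisms and Lagrangian Floer theory,
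  \emph{Mem.\ Amer.\ Math.\ Soc.}, \textbf{260} (2019), no.\ 1254.

\bibitem[GG14]{GG:hyp} V.L. Ginzburg, B.Z. G\"urel, Hyperbolic fixed
  points and periodic orbits of Hamiltonian diffeomorphisms,
  \emph{Duke Math.\ J.}, \textbf{163} (2014), 565--590.

\bibitem[GG18]{GG:PR} V.L. Ginzburg, B.Z. G\"urel, Hamiltonian
  pseudo-rotations of projective spaces, \emph{Invent.\ Math.},
  \textbf{214} (2018), 1081--1130.

\bibitem[He12]{He} D. Hein, The Conley conjecture for irrational
  symplectic manifolds, \emph{J. Symplectic Geom.}, \textbf{10}
  (2012), 183--202.

\bibitem[KS21]{KS} A. Kislev, E. Shelukhin, Bounds on spectral norms
  and barcodes, \emph{Geom.\ Topol.}, \textbf{25} (2021), 3257--3350.

\bibitem[MS17]{MS} D. McDuff, D. Salamon, \emph{Introduction to
    Symplectic Topology}, third edition, Oxford University Press,
  2017.

\bibitem[Mo77]{Mo} J. Moser, Proof of a generalized form of a fixed
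  point theorem due to G.D. Birkhoff, in \emph{Geometry and Topology},
  Lecture Notes in Math., vol.\ 597, Springer, 1977, 464--494.

\bibitem[Oh05]{Oh} Y.-G. Oh, Spectral invariants, analysis of the
  Floer moduli space, and geometry of the Hamiltonian diffeomorphism
  group, \emph{Duke Math.\ J.}, \textbf{130} (2005), 199--295.

\bibitem[On06]{On} K. Ono, Floer--Novikov cohomology and the flux
  conjecture, \emph{Geom.\ Funct.\ Anal.}, \textbf{16} (2006),
  981--1020.

\bibitem[Pa16]{Pa} J. Pardon, An algebraic approach to virtual
  fundamental cycles on moduli spaces of pseudo-holomorphic curves,
  \emph{Geom.\ Topol.}, \textbf{20} (2016), 779--1034.

\bibitem[Po02]{Po} L. Polterovich, Growth of maps, distortion in
  groups and symplectic geometry, \emph{Invent.\ Math.}, \textbf{150}
  (2002), 655--686.

\bibitem[Su21]{Su} Y. Sugimoto, On the generic Conley conjecture,
  \emph{Arch.\ Math.}, \textbf{117} (2021), 423--432.

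\bibitem[Us09]{Us} M. Usher, Floer homology in disk bundles and
  symplectically twisted geodesic flows, \emph{J. Mod.\ Dyn.},
  \textbf{3} (2009), 61--101.

\end{thebibliography}

\end{document}
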